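\documentclass[12pt]{elsart}
\usepackage{amsmath,amssymb}
\newcommand\dd{{\rm d}}
\newcommand\I{{\rm i}}
\newcommand\C{{\mathcal C}}
\newcommand\G{{\mathcal G}}
\newcommand\E{{\mathbb E}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\begin{document}
\begin{frontmatter}
\title{Vortices and magnetic flux in the continuum limit of the Ginzburg-Landau theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The gauge-invariant vortex observables of the three-dimensional lattice Ginzburg-Landau theory are studied without approximations. It is proven that the smeared vortex density equals the magnetic field divided by $2\pi$, up to a mean-square error that is exactly of the order of the lattice spacing $a$. This holds in both phases and for both types of superconductor. The mean absolute winding number of a loop of fixed physical size is shown to diverge as $a^{-1/2}$. Averaging over displaced loops before the absolute value is taken removes the divergence, and no subtraction is needed. At every lattice spacing, the zero-momentum limit of the vortex correlator is shown to be the magnetic permeability, which makes it an order parameter.
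\end{abstract}
\begin{keyword}
Superconductivity, Vortices, Continuum limit, Correlation inequalities
\end{keyword}
\end{frontmatter}

\section{Introduction}

Thermal fluctuations create vortex loops of all sizes in a superconductor. To study them in the full Ginzburg-Landau theory, Rajantie \cite{raj} and Kajantie et al.\ \cite{kklpr} introduced a gauge-invariant lattice winding number $n_\C$, extending a definition used in the London limit \cite{london}. Its continuum limit turned out to be problematic. The vortex density per plaquette measures only cutoff effects, and $\langle|n_\C|\rangle$ contains such effects even when the loop $\C$ has a fixed physical size. Ref.~\cite{raj} left open whether they can be removed, and proposed vortex correlators as the next objects of study.

Later simulations of the ungauged models found that vortex percolation does not coincide with the thermodynamic transition \cite{perc}. In the gauge theory, the vortex tension and the magnetic permeability have been used as order parameters instead \cite{dual}. The flux has also served as a heuristic measure of the winding number in cosmology \cite{ber}. The closest exact result is that of Hove and Sudb\o\ \cite{hove}, who related the vortex and photon correlators in the London-Villain approximation. Their relation comes from a Gaussian integration, which requires a frozen scalar amplitude. The continuum limit lies in the opposite regime: the lattice self-coupling tends to zero, and a finite fraction of all plaquettes carries a vortex.

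The purpose of this paper is to settle the continuum behavior of the vortex density in the full theory. We prove that the difference between the vortex number and the flux is a noise whose variance lies between two multiples of the perimeter, with constants independent of the lattice spacing. The starting point is a covariance identity between angles and dual currents, of the kind used by van Engelenburg and Lis \cite{vel}. Their identity concerns the derivative of the link action. The winding number involves the discontinuous link angle instead, and its dual variable grows factorially with the current. The main work is to control this variable uniformly in the cutoff.

Section 2 defines the model, and Section 3 states the main result. Sections 4--6 prove the upper bound and Section 7 the lower bounds. The consequences for the continuum limit and the phase transition are derived in Section 8.

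\section{Lattice model}

We use the non-compact model of Ref.~\cite{raj}, with the scalar field rescaled to $\phi=\psi/\sqrt2=\rho e^{\I\gamma}$. Lengths are measured in units of the inverse squared gauge coupling. The action is
\beq
S=\frac1{2a}\sum_pF_p^2+\sum_{l=(r,r')}\left|\phi_r-e^{\I\alpha_l}\phi_{r'}\right|^2+\sum_r\left(m^2\rho_r^2+u\rho_r^4\right),
\eeq
where $r'=r+\hat\imath$ and $F=\dd\alpha$ is the plaquette flux. We write $\dd$ for the lattice exterior derivative and $\delta$ for its adjoint. The scalar product $(\cdot,\cdot)$ and the norm $\|\cdot\|$ are unweighted sums over links or plaquettes.

The continuum theory with parameters $x>0$ and $y$ is approached along \cite{raj,lr}
\beq
u=xa,\qquad m^2=a^2y-(2+4x)G_0\,a+O\!\left(a^2\log(6/a)\right).
\label{traj}
\eeq
Here $G_0=0.25273\ldots$ is Watson's value \cite{watson} of the lattice Green function $G=(-\Delta)^{-1}$ at the origin. We need much less than Eq.~(\ref{traj}), namely that for some constant $K\ge1$
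\beq
0<a\le1,\qquad a/K\le u\le Ka,\qquad |m^2|\le Ka .
\label{region}
\eeq
For large enough $K$, this region contains all points (\ref{traj}) with $x$ in a given compact subset of $(0,\infty)$ and $|y|\le1/a$.

The lattice is a torus of even side $N\ge\max(4,1/a)$. Pure gauge modes of $\alpha$ drop out of gauge-invariant expectations, and its three constant modes matter only modulo $2\pi$. We therefore integrate $\alpha$ against the following probability measure $\nu$. The component orthogonal to $\ker\dd$ is Gaussian with weight $\exp(-\|\dd\alpha\|^2/2a)$, and the constant modes are independent and uniform on $[0,2\pi)$. In particular,
\beq
\hat\nu(J)=\int e^{\I(J,\alpha)}\,\dd\nu(\alpha)\ge0
\label{pos}
\eeq
for every integer-valued link field $J$.

\section{Vortices}

On each link $l=(r,r')$ define
\beq
\theta_l=[\alpha_l+\gamma_{r'}-\gamma_r]_\pi ,\qquad \kappa_l=2\rho_r\rho_{r'},
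\eeq
where $[\,\cdot\,]_\pi$ denotes reduction modulo $2\pi$ to $(-\pi,\pi]$. The scalar weight is then $\prod_le^{\kappa_l\cos\theta_l}$ times functions of the individual radii. The winding number of Refs.~\cite{raj,kklpr} is given by
\beq
2\pi n_\C=\sum_{l\in\C}(\theta_l-\alpha_l),\qquad\mbox{or}\qquad 2\pi n+F=\dd\theta
\label{wind}
\eeq
for the plaquette winding numbers $n_p$. All curves below are boundaries of surfaces, and $|\C|$ is the number of links in $\C$.

\medskip\noindent{\bf Theorem.} {\em There are constants $0<c<C<\infty$, depending only on $K$, such that throughout the region (\ref{region}) and for all $N$ as above, the following hold.

(i) For every real link field $g$,
\beq
\langle(\theta,g)^2\rangle\le C\|g\|^2 .
\label{T1}
\eeq

(ii) For every real plaquette field $f$,
\beq
c\,\|\delta f\|^2\le\left\langle(2\pi n+F,f)^2\right\rangle\le C\,\|\delta f\|^2 .
\label{T2}
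\eeq

(iii) For every simple closed curve $\C$,
\beq
\langle|n_\C|\rangle\ge c\,|\C|^{1/2}.
\label{T3}
\eeq
For arbitrary fixed $a>0$, $u>0$ and $m^2\in{\mathbb R}$, the same inequalities hold with constants independent of $N$.}

\medskip
The upper bound in (ii) follows from (i) and Eq.~(\ref{wind}) with $g=\delta f$. Boundedness of $\theta$ alone would give only $\pi^2(\sum_l|g_l|)^2$ in Eq.~(\ref{T1}), which is useless in the continuum limit. Below, $c$ and $C$ may change from line to line.

\section{Current representation}

We expand each link factor as $e^{\kappa\cos\theta}=\sum_jI_j(\kappa)e^{\I j\theta}$, where $I_j$ is the modified Bessel function. Integration over $\gamma$ and $\alpha$ leaves a joint weight for the radii and an integer current $J$. Apart from the single-site factors, it is
\beq
{\bf 1}_{\{\delta J=0\}}\,\hat\nu(J)\prod_lI_{J_l}(\kappa_l).
\eeq
By Eq.~(\ref{pos}) this weight is non-negative. We denote the corresponding expectation by $\E$. The radii have the same distribution under $\E$ as in the original model.

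A first consequence is the known Gaussian bound on the flux (cf.\ Ref.~\cite{bfs}). Let $P$ be the orthogonal projection onto the range of $\dd$. The scalar partition function $Z(\alpha)$ has non-negative Fourier coefficients, so Eq.~(\ref{pos}) gives $\int Z(\alpha+\alpha_0)\dd\nu\le\int Z(\alpha)\dd\nu$ for any fixed $\alpha_0$. Completing the square, we obtain
\beq
\langle e^{(F,f)}\rangle\le e^{a\|Pf\|^2/2},\qquad\langle(F,f)^2\rangle\le a\|Pf\|^2 .
\label{flux}
\eeq

To treat the link angle, we use the Fourier series
\beq
\theta e^{\kappa\cos\theta}=-\I\sum_j\sigma_j(\kappa)e^{\I j\theta},\qquad
\sigma_j(\kappa)=\int_{-\pi}^\pi\frac{\dd\theta}{2\pi}\,\theta\sin(j\theta)\,e^{\kappa\cos\theta}.
\label{saw}
\eeq
The coefficients are real, with $\sigma_0=0$ and $|\sigma_j|\le\pi I_0$. Define the dual variable
\beq
\xi_l=\sigma_{J_l}(\kappa_l)/I_{J_l}(\kappa_l).
\eeq
Let $\theta^M_l$ be $e^{-\kappa_l\cos\theta_l}$ times the partial sum of the series (\ref{saw}) over $|j|\le M$, and let $\xi^M_l=\xi_l{\bf 1}_{\{|J_l|\le M\}}$. Fix all the radii. Inserting $\theta_l^M$ multiplies the current weight by $-\I\xi_l^M$, so
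$\langle\theta^M_l\theta^M_{l'}\rangle_\rho=-\E_\rho\,\xi^M_l\xi^M_{l'}$ for $l\ne l'$. Therefore
\beq
\langle(\theta^M,g)^2\rangle_\rho+\E_\rho(\xi^M,g)^2=\sum_lg_l^2\left[\langle(\theta^M_l)^2\rangle_\rho+\E_\rho(\xi^M_l)^2\right].
\eeq
At fixed radii each $\theta_l$ has a bounded density, so $\theta_l^M\to\theta_l$ in mean square. We discard the second term on the left, let $M\to\infty$ and average over the radii. This gives
\beq
\langle(\theta,g)^2\rangle\le\sum_lg_l^2\left(\pi^2+\E\,\xi_l^2\right).
\label{reduce}
\eeq
Part (i) of the theorem is thus reduced to a bound on a single link.

Fix the link $l=(r,r')$ and a set of sites $\Lambda$ containing $r$ and $r'$. Let $\G$ denote conditioning on $\rho_r$, $\rho_{r'}$ and all the radii outside $\Lambda$. Let $\langle\cdot\rangle'_\G$ be the conditional expectation with the factor $e^{\kappa\cos\theta_l}$ deleted, where $\kappa=\kappa_l$. The conditional probability of $J_l=j$ is
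\beq
I_j(\kappa)\,\langle\cos j\theta_l\rangle'_\G\big/\langle e^{\kappa\cos\theta_l}\rangle'_\G .
\eeq
These probabilities are non-negative and sum to one, so the denominator is at least the $j=0$ numerator $I_0(\kappa)$. Hence
\beq
\E[\xi_l^2\,|\,\G]\le\pi^2I_0(\kappa)\sum_{j\neq0}\frac{\langle\cos j\theta_l\rangle'_\G}{I_j(\kappa)} .
\label{series}
\eeq
Since $1/I_j$ grows factorially, the convergence of this series is not automatic. It will follow from the fact that the rest of the lattice couples $r$ and $r'$ more weakly than the deleted link does.

\section{Correlation inequalities}

We use the inequalities of Ginibre \cite{gin} and of Messager, Miracle-Sol\'e and Pfister \cite{mmp}. We include their short proof in the form needed for a variable amplitude.

Consider finitely many spins with uniform a priori angles and independent a priori radii. Each radius is either fixed or has a quartically decaying weight. Let the Boltzmann factor be
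\beq
\exp\sum_b\beta_b\,\rho^{A_b}\cos(k_b\cdot\gamma+\omega_b),
\eeq
where $\beta_b\ge0$, the $\rho^{A_b}$ are monomials of degree at most two, and the $k_b$ are integer vectors. Let $\langle\cdot\rangle_0$ be the expectation with all $\omega_b=0$. For observables $O_\omega=\rho^A\cos(k\cdot\gamma+\omega)$, with any monomial $\rho^A$ and integer vector $k$,
\beq
\langle O_\omega\rangle\le\langle O_0\rangle_0,\qquad\langle O_0O'_0\rangle_0\ge\langle O_0\rangle_0\langle O'_0\rangle_0 .
\label{gin}
\eeq

To see this, take one copy $(\rho,\gamma)$ without the phases $\omega$ and one copy $(\tilde\rho,\tilde\gamma)$ with them. Write $\gamma=\gamma_1-\gamma_2$ and $\tilde\gamma=\gamma_1+\gamma_2$, with $\gamma_1,\gamma_2$ independent and uniform. Put $X=k\cdot\gamma$, $\tilde X=k\cdot\tilde\gamma+\omega$ and $p_i=k\cdot\gamma_i+\omega/2$. Then
\begin{align}
\rho^A\cos X\pm\tilde\rho^A\cos\tilde X={}&\tfrac12(\rho^A+\tilde\rho^A)(\cos X\pm\cos\tilde X)\nonumber\\
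&+\tfrac12(\rho^A-\tilde\rho^A)(\cos X\mp\cos\tilde X),
\end{align}
where $\cos X+\cos\tilde X=2\cos p_1\cos p_2$ and $\cos X-\cos\tilde X=2\sin p_1\sin p_2$. Also, $\rho^A\pm\tilde\rho^A$ is a polynomial with non-negative coefficients in the variables $\rho_s\pm\tilde\rho_s$. Now expand the product of the two Boltzmann factors, multiplied by $O-\tilde O$. Every angular integral is a square, and every radial integral is non-negative by the symmetry $\rho_s\leftrightarrow\tilde\rho_s$. This proves the first inequality. The second follows in the same way from $(O-\tilde O)(O'-\tilde O')$, with no phases in either copy.

The second inequality shows that $\langle O_0\rangle_0$ increases when $u$ or $m^2$ is lowered. By dominated convergence, $u$ may be lowered to zero if the remaining quadratic form is positive definite.

We also need a bound on the radii. In the region (\ref{region}), for any set of sites $D$ and any $t_s\ge0$,
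\beq
\Big\langle\exp\sum_{s\in D}t_s\rho_s^2\Big\rangle\le\exp\Big[C\sum_{s\in D}\left(a+t_s^2/a\right)\Big].
\label{mom}
\eeq
By Eq.~(\ref{gin}), applied at fixed $\alpha$, it suffices to prove this for $\alpha=0$. The model is then a nearest-neighbor ferromagnet on an even torus. Let $Z_t$ be its partition function with $m^2$ replaced by $m^2-t$. The chessboard estimate \cite{fils} bounds the left-hand side of Eq.~(\ref{mom}) by $\prod_{s\in D}(Z_{t_s}/Z_0)^{1/N^3}$.

Compare $Z_t$ with the Gaussian partition function $Z_G$ of mass squared $\tau>0$, and let $g_\tau$ be the Gaussian expectation of $\rho_s^2$. Maximizing the remaining potential pointwise, and using Jensen's inequality, we get
\beq
\frac1{N^3}\log\frac{Z_t}{Z_G}\le\frac{(\tau-m^2+t)^2}{4u},\qquad
\frac1{N^3}\log\frac{Z_0}{Z_G}\ge(\tau-m^2)g_\tau-2ug_\tau^2 .
\eeq
For $\tau=a$ we have $g_\tau\le C+1/(aN^3)\le C$, and Eq.~(\ref{mom}) follows. For arbitrary $u>0$ and $m^2$, we take $\tau=1$ instead. The left-hand side of Eq.~(\ref{mom}) is then bounded for fixed $D$ and $t_s$, uniformly in $N$ and locally uniformly in the couplings.

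\section{Fluctuations of the link current}

We now bound $\E\xi_l^2$. Assume first that $a\le a_0$, where $a_0=a_0(K)$ is small. Put
\beq
\mu^2=Ka,\qquad R=\lfloor1/(2\mu)\rfloor,\qquad\Lambda=\{s:|s-r|<R\}.
\eeq
The ball and its outer boundary $\partial\Lambda$ fit inside the torus, and $aR^2$ is bounded above and below by positive constants.

Our comparison system is the Gaussian field in $\Lambda$ with $\alpha=0$, $u=0$, $m^2=-\mu^2$ and the real boundary values $\rho_s$, $s\in\partial\Lambda$. Let $T$ be the exit time from $\Lambda$ of the continuous-time random walk $X_t$ generated by $\Delta$, with expectation ${\bf E}$. Since $|X_t-r|^2-6t$ is a martingale,
\beq
\sup_s{\bf E}_sT\le(R+1)^2/6\le1/(6\mu^2).
\eeq
The Markov property gives ${\bf E}_sT^k\le k!\,(6\mu^2)^{-k}$, and hence ${\bf E}_se^{2\mu^2T}\le3/2$. The Dirichlet Green function $G_\Lambda$ has operator norm at most $1/(6\mu^2)$. The Gaussian field is therefore well defined, with covariance and mean
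\begin{align}
\Gamma&=G_\Lambda+\mu^2G_\Lambda(1-\mu^2G_\Lambda)^{-1}G_\Lambda,\label{cov}\\
h_s&=\sum_{s'\in\partial\Lambda}p(s,s')\rho_{s'},\qquad p(s,s')={\bf E}_s[e^{\mu^2T};X_T=s'] .
\end{align}

The exit distribution $p_0$ of simple random walk from the center of a ball satisfies $p_0(r,s')\le C/R^2$ (Ref.~\cite{lawler}, Lemma 1.7.4). Harmonicity gives $p_0(r',s')\le6p_0(r,s')$. By the Schwarz inequality, $p(s,s')^2\le p_0(s,s')\,{\bf E}_s[e^{2\mu^2T};X_T=s']$. Thus for $s=r,r'$,
\beq
\sum_{s'}p(s,s')\le\tfrac32,\qquad\sum_{s'}p(s,s')^2\le C/R^2 .
\eeq
In particular $h_s^2\le\frac32\sum_{s'}p(s,s')\rho_{s'}^2$. Since $|\partial\Lambda|\le CR^2$, Eq.~(\ref{mom}) gives
\beq
\left\langle e^{96(h_r^2+h_{r'}^2)}\right\rangle\le\exp\left[C\left(aR^2+\frac1{aR^2}\right)\right]\le C .
\label{hmom}
\eeq

Next we determine the coupling between $r$ and $r'$. Because $G_\Lambda(s,s')\le C/(1+|s-s'|)$, the entries of the second term in Eq.~(\ref{cov}) are $O(\mu^2R)$, which tends to zero with $a$. The restriction of $\Gamma$ to $\{r,r'\}$ therefore converges to the matrix with diagonal entries $G_0$ and off-diagonal entries $G_1=G_0-1/6$.

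Let $Q$ be the inverse of this restriction. It is the Schur complement obtained by integrating out the other sites of $\Lambda$. Their Green function has non-negative entries, so the diagonal entries of $Q$ are at most $6$, and its off-diagonal entry is $-(1+\eta)$ with $\eta\ge0$. Here $1$ is the contribution of the link $l$ and $\eta$ that of the rest of the lattice. As $a\to0$,
\beq
\eta\to\frac{G_1}{G_0^2-G_1^2}-1=0.524\ldots<1 .
\label{eta}
\eeq
We choose $a_0$ so small that $\eta\le3/5$ and $\Gamma_{rr},\Gamma_{r'r'}\le1/3$.

With the link deleted and $\rho_r,\rho_{r'}$ fixed, the two angles of the Gaussian system have the weight
\beq
\exp\left[\eta\kappa\cos(\gamma_{r'}-\gamma_r)+2\rho_rH\cos\gamma_r+2\rho_{r'}H'\cos\gamma_{r'}\right].
\label{two}
\eeq
The sources $(H,H')^{\rm T}=Q(h_r,h_{r'})^{\rm T}$ are non-negative combinations of the boundary radii, and $H\le6h_r$, $H'\le6h_{r'}$. Let $q_j$ be the expectation of $\cos j(\gamma_{r'}-\gamma_r)$ in the weight (\ref{two}).

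Return now to the interacting model and condition further on $\alpha$ and on the angles outside $\Lambda$. By Eq.~(\ref{gin}), the expectation of $\cos j\theta_l$ can only increase when we remove all phases and then lower $u$ to $0$ and $m^2$ to $-\mu^2$. Averaging over the additional conditioning gives
\beq
\langle\cos j\theta_l\rangle'_\G\le q_j .
\label{dom}
\eeq

To estimate $q_j$, write $\zeta=\kappa/2=\rho_r\rho_{r'}$. The Bessel expansion of Eq.~(\ref{two}) gives $q_j={\mathcal N}_j/{\mathcal N}_0$, where
\beq
{\mathcal N}_j=\sum_kI_{j-k}(2\eta\zeta)\,I_k(2\rho_rH)\,I_k(2\rho_{r'}H').
\eeq
We keep only the $k=0$ term of ${\mathcal N}_0$ and use $I_k(2t)\le I_0(2t)\,t^{|k|}/|k|!$, which is clear from the power series. For any $z\ge1$ this yields
\begin{align}
z^jq_j&\le\sum_{i\in{\mathbb Z}}\frac{(\eta\zeta)^{|i|}z^i}{|i|!}\,\sum_{k\in{\mathbb Z}}\frac{(HH'\zeta)^{|k|}z^k}{(|k|!)^2}\nonumber\\
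&\le4\exp\left[\eta\zeta z+2\sqrt{HH'\zeta z}\right]\le4\exp\left[\tfrac45\zeta z+5HH'\right].
\end{align}
For $j\ge1$ we have $I_j(\kappa)\ge\zeta^j/j!$, and there are two cases. If $j\ge4\zeta/5$, we choose $z=5j/(4\zeta)$ and use $j!\le e\sqrt j\,(j/e)^j$ to get
\beq
q_j/I_j(\kappa)\le4e\sqrt j\,(4/5)^j\,e^{5HH'} .
\label{qj}
\eeq
If $j<4\zeta/5$, then $q_j\le1$ and $I_j(\kappa)\ge(\zeta/j)^j\ge(5/4)^j$, so Eq.~(\ref{qj}) holds again. Both $q_j$ and $I_j$ are even in $j$. The series (\ref{series}) therefore converges, and since $I_0(\kappa)\le e^\kappa$,
\beq
\E[\xi_l^2\,|\,\G]\le C\exp\left[\rho_r^2+\rho_{r'}^2+5HH'\right].
\label{cond}
\eeq

It remains to average this bound. We have $5HH'\le90(h_r^2+h_{r'}^2)$ and $e^{\rho_r^2+\rho_{r'}^2}\le\frac12(e^{2\rho_r^2}+e^{2\rho_{r'}^2})$. Condition only on the radii outside $\Lambda$, and use the same Gaussian comparison with the link present. For $s=r,r'$ it gives
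\beq
\langle e^{2\rho_s^2}\,|\,\rho_{\Lambda^c}\rangle\le\frac1{1-2\Gamma_{ss}}\exp\frac{2h_s^2}{1-2\Gamma_{ss}}\le3e^{6h_s^2}.
\eeq
Together with Eq.~(\ref{hmom}), this proves
\beq
\E\,\xi_l^2\le C,\qquad\langle\rho_r^2\rangle\le C .
\label{final}
\eeq

For arbitrary fixed couplings, take $\Lambda=\{r,r'\}$. No Gaussian integration is then needed. Eqs.~(\ref{two})--(\ref{cond}) hold with $\eta=0$, and $H$ and $H'$ are each a sum of five neighboring radii. The last observation of Section 5 gives Eq.~(\ref{final}), locally uniformly in the couplings. This also covers the compact part $a_0\le a\le1$ of the region (\ref{region}). By Eq.~(\ref{reduce}), part (i) and the upper bound in (ii) are proven.

\section{Short-distance noise}

The lower bounds come from vortex loops that encircle a single link. A perimeter law due to small defects is familiar heuristically \cite{zurek}, and related local lower bounds are known for the Villain model \cite{gs}.

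Let $g=\delta f$, so that $\delta g=0$. Condition on $\alpha$, on all the radii and on the angles at the odd sites. The angles at the even sites are then independent. Each link has exactly one even end, so
\beq
(\theta,g)=\sum_{s\ {\rm even}}X_s(\gamma_s),\qquad X_s=\sum_{l\ni s}g_l\theta_l .
\eeq
Because $\delta g=0$, $X_s$ is a step function of $\gamma_s$. The link $l$ contributes a jump of magnitude $2\pi|g_l|$ at the angle $\hat\gamma_l$ where $\theta_l=\pi$.

Let $A_s$ be the event that the radii within two steps of $s$ are at most $\varrho$, and that the six angles $\hat\gamma_l$ are at mutual distances at least $\epsilon$. This event depends only on the conditioned variables. By Eq.~(\ref{final}), we can fix $\varrho$ so that the condition on the radii has probability at least $3/4$.

When that condition holds, the conditional density of the angle at $s$, or at any neighbor of $s$, given all the other variables, lies between $e^{-24\varrho^2}/2\pi$ and $e^{24\varrho^2}/2\pi$. Each $\hat\gamma_l$ is the angle at a different neighbor, shifted by a function of $\alpha$. The probability that the radii are bounded but some pair of the $\hat\gamma_l$ is closer than $\epsilon$ is thus at most $15\epsilon e^{24\varrho^2}/\pi$. We fix $\epsilon$ so that this is at most $1/4$. Then $A_s$ has probability at least $1/2$.

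On $A_s$, the two arcs adjacent to any $\hat\gamma_l$ each have conditional probability at least $\epsilon e^{-24\varrho^2}/2\pi$. The values of $X_s$ on them differ by $2\pi|g_l|$, so its conditional variance is at least $c\sum_{l\ni s}g_l^2$. The total conditional variance $V$ of $(\theta,g)$ therefore satisfies
\beq
\langle V\rangle\ge c\|g\|^2 ,
\label{V}
\eeq
which is the lower bound in (ii).

For (iii), take $g=\pm1$ on the links of $\C$, according to orientation, and $g=0$ elsewhere. The flux is fixed by the conditioning. Let $Y$ be the difference between two conditionally independent copies of $2\pi n_\C$. It is a sum of independent symmetric terms bounded by $4\pi$, and $V\le C|\C|$. Its conditional second moment is $2V$, and its conditional fourth moment is at most $12V^2+32\pi^2V\le C|\C|V$. By H\"older's inequality, the conditional mean of $|Y|$ is at least
\beq
(2V)^{3/2}\big/(C|\C|V)^{1/2}\ge c\,V|\C|^{-1/2}.
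\eeq
Since $\langle|Y|\rangle\le4\pi\langle|n_\C|\rangle$, Eq.~(\ref{V}) gives Eq.~(\ref{T3}). This completes the proof of the theorem.

\section{Continuum limit}

The angle $\theta$ is bounded and $F$ has Gaussian tails by Eq.~(\ref{flux}). Hence the theorem passes to every limit point of our states as $N\to\infty$. It also passes to limits taken from either side of a first-order transition line. Below, the volume is infinite or large enough to contain the observables.

Consider first the vortex density itself. Let $\vec f$ be a smooth, compactly supported vector field, and let $f_p$ be its normal component at the physical position of the plaquette $p$. The smeared vortex density and magnetic field are
\beq
\Omega_a(\vec f\,)=a\sum_pf_pn_p,\qquad B_a(\vec f\,)=-a\sum_pf_pF_p .
\eeq
The sign corresponds to the continuum covariant derivative $\nabla-\I\vec A$, with $\vec B=\nabla\times\vec A$. A Riemann sum gives $\|\delta(af)\|^2=a\,[\int|\nabla\times\vec f\,|^2+o(1)]$. If $\nabla\times\vec f\ne0$, Eq.~(\ref{T2}) therefore becomes, for small $a$,
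\beq
c\,a\int|\nabla\times\vec f\,|^2\le\left\langle\left(2\pi\Omega_a(\vec f\,)-B_a(\vec f\,)\right)^2\right\rangle\le C\,a\int|\nabla\times\vec f\,|^2 .
\label{main}
\eeq
In the curl-free case the mean square is $o(a)$.

By Eq.~(\ref{flux}), $B_a(\vec f\,)$ has uniformly Gaussian tails, and its variance is at most $\int|\vec f\,|^2+o(1)$. A diagonal argument shows that every sequence $a\to0$ has a subsequence along which the $B_a(\vec f\,)$ converge jointly in distribution, together with their moments. Along any such sequence, the vortex density converges jointly with them, and
\beq
\Omega=B/2\pi .
\eeq
In particular, the smeared vortex correlator proposed in Ref.~\cite{raj} stays finite. It differs from $1/4\pi^2$ times the magnetic correlator by $O(a^{1/2})$, so the two define the same correlation lengths in the limit.

Next let $\C$ be a square of physical side $\ell=La$, with $L\le N/2$, and let $\Phi_\C$ be the sum of $F_p$ over the square. Eq.~(\ref{flux}) bounds $\langle\Phi_\C^2\rangle$ by its free value, which is $a$ times the self-inductance of the loop, $O(L\log2L)$. Eqs.~(\ref{T2}) and (\ref{T3}) then give, for fixed $\ell$ and small $a$,
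\beq
c\,(\ell/a)^{1/2}\le\langle|n_\C|\rangle\le C\,(\ell/a)^{1/2}.
\label{div}
\eeq
This divergence occurs in both phases. The extrapolations of Ref.~\cite{kklpr} were bounded or logarithmic in $L$, and such forms cannot describe the observable (\ref{wind}) asymptotically.

The divergence is removed by a small change of the observable. Let $\bar n_\C$ and $\bar\Phi_\C$ be the averages of $n_{\C+r}$ and $\Phi_{\C+r}$ over all displacements $r$ in a cube of physical side $w=Wa$. The corresponding link field obeys $|g_l|\le2/W^2$ and $\sum_l|g_l|\le4L$. Hence $\|g\|^2\le8L/W^2$, and
\beq
\left|\,\langle|\bar n_\C|\rangle-\frac1{2\pi}\langle|\bar\Phi_\C|\rangle\right|
\le\left\langle\left(\bar n_\C+\frac{\bar\Phi_\C}{2\pi}\right)^2\right\rangle^{1/2}\le C\,\frac{\sqrt{a\ell}}{w}.
\label{avg}
\eeq
The corresponding plaquette field obeys $|f_p|\le1/W$ and $\sum_p|f_p|=L^2$, so Eq.~(\ref{flux}) gives $\langle\bar\Phi_\C^2\rangle\le\ell^2/w$. At fixed $\ell$ and $w$, the quantity $\langle|\bar n_\C|\rangle$ therefore stays finite, and its limit is that of the mean absolute averaged flux divided by $2\pi$. The same identification holds for its jump across a first-order line. This solves the problem of removing the ultraviolet contribution posed in Ref.~\cite{raj}.

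Finally, we turn to the phase transition. With hats denoting lattice Fourier sums, define
\beq
\chi_n(k)=\frac{4\pi^2}{2aN^3}\sum_{i<j}\langle|\hat n_{ij}(k)|^2\rangle,\qquad
\chi_F(k)=\frac1{2aN^3}\sum_{i<j}\langle|\hat F_{ij}(k)|^2\rangle .
\eeq
A free photon has $\chi_F=1$ for $k\ne0$. In general, the limit of $\chi_F$ as $k\to0$, taken after $N\to\infty$, is the magnetic permeability \cite{dual}. It is positive in the normal phase and vanishes in the Meissner phase.

Apply Eq.~(\ref{T2}) to the real and imaginary parts of a plane wave on the $ij$ plaquettes, and sum over $i<j$. The triangle inequality gives
\beq
\left|\sqrt{\chi_n(k)}-\sqrt{\chi_F(k)}\right|\le C\,\frac{|k|}{\sqrt a}=C\sqrt a\,|p| ,
\label{chi}
\eeq
where $p=k/a$ is the physical momentum. In infinite volume the same inequality holds almost everywhere for the spectral densities, which exist and are bounded by Eqs.~(\ref{T1}) and (\ref{flux}).

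Thus $\chi_n$ and $\chi_F$ have the same limit points as $k\to0$, at any fixed couplings. The zero-momentum vortex correlator equals the permeability and is a true order parameter. The identification is uniform as $a\to0$, and the normalization of $\chi_n$ needs no renormalization. This extends the relation between the two zero-momentum limits found in Ref.~\cite{hove} from the London-Villain model to the full theory.

It also follows that the vortex correlation length is infinite whenever the permeability is positive. Indeed, if $\langle n_{ij}(0)n_{kl}(r)\rangle$ were absolutely summable, its Fourier transform would be a continuous matrix. The constraint $\dd n=0$ makes this matrix transverse for every direction of $k$, so it would vanish at $k=0$. By Eq.~(\ref{chi}), the permeability would vanish as well.

\section{Conclusions}

We have shown that the gauge-invariant vortex number of the lattice Ginzburg-Landau theory is the magnetic flux in units of $2\pi$ plus a noise that obeys a perimeter law, uniformly in the lattice spacing. The noise dominates the winding number of a single loop and makes it diverge as $a^{-1/2}$. It disappears from smeared observables at the exact rate given in Eq.~(\ref{main}). The averaged winding number (\ref{avg}) and the susceptibility (\ref{chi}) can be computed from the plaquette winding numbers alone, and neither requires tracing individual vortex lines.

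The results identify the continuum limit of the vortex density with that of the magnetic field. They do not prove that this common limit is unique or non-zero, and they do not locate the transition line. Nor do they decide whether the jump of the unaveraged $\langle|n_\C|\rangle$, which is a subleading term in Eq.~(\ref{div}), has a finite limit. Vortex percolation is likewise not addressed.

The proof of the theorem uses the distribution of the gauge field only through Eq.~(\ref{pos}). It therefore applies also to the ungauged complex scalar theory, where the smeared signed vortex density tends to zero in both phases. An external magnetic field destroys this positivity, and extending the result to that case would require a different argument.

\end{document}
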